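\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dto}{\overset{D}{\rightarrow}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Graphon Fluctuations of Every Order]{Graphon Fluctuations of Every Order: Universality, Rigidity, and Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

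\begin{abstract}
Apart from trivial cases, the number of copies of a $k$-vertex motif in an $n$-vertex graph sampled from a graphon has variance of order $n^{2k-d}$, where the integer $d$ is called the principal degree. The cases $d=1$ and $d=2$ are well understood. Bhattacharya, Chatterjee, and Janson found one example with $d>2$ and asked for which motifs this can happen. We prove the following.
\begin{itemize}
\item Every $d$ occurs, in one fixed graphon, for a connected motif with $O(d)$ vertices. This size is optimal up to the constant. For each $d\ge3$, the limit laws belong to the $d$-th Wiener chaos and are dense in it.
\item Graphons with $d\geq3$ are rigid. For a class of motifs containing all forests, they reduce to block graphons of bounded size, so the question above is decidable. However, it has no simple answer: the set of motifs that admit $d\ge3$ lies outside the polynomial hierarchy, unless the hierarchy collapses.
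\item A multiplier bootstrap that estimates $d$ gives asymptotically exact joint confidence sets for motif densities, and for polynomials in them, at every order of degeneracy.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Frequencies of small patterns are among the most common summaries of a large network. The standard nonparametric setting for studying their sampling error is the graphon model \cite{BCL,Lov}, in which the population is a symmetric measurable function $W:[0,1]^2\to[0,1]$, called a \emph{graphon}.

\begin{definition}[$W$-random graph]
Take independent uniform variables $U_i$ and $Y_{ij}=Y_{ji}$ in $[0,1]$. The graph $G_n\sim G(n,W)$ has vertex set $[n]$, and $ij$ is an edge when $Y_{ij}\le W(U_i,U_j)$.
\end{definition}

A \emph{motif} is a simple graph $H$ with at least one edge. We take its vertex set to be $[k]$ and write $X(H,G_n)$ for its number of copies in $G_n$. Then
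\[
\hat t(H,G_n):=\frac{|\mathrm{Aut}(H)|}{(n)_k}X(H,G_n)\quad\text{has mean}\quad t(H,W):=\int_{[0,1]^k}\prod_{ab\in E(H)}W(x_a,x_b)\dd x .
\]
If $0<t(H,W)<1$, there is an integer $d=d(H,W)$ between $1$ and $k$, the \emph{principal degree}, for which
\begin{equation}\label{eq:var}
\Var X(H,G_n)=\Theta(n^{2k-d}).
\end{equation}
When $d=1$ the count is asymptotically normal \cite{BCL,FMN}. When $d=2$ its limit is a Gaussian plus a weighted sum of centered chi-squared variables \cite{HPS,BCJ}. Chatterjee, Dan, and Bhattacharya \cite{CDB} obtained the joint limits in these two regimes and built confidence sets from them.

We call the pair $(H,W)$ \emph{exceptional} if $0<t(H,W)<1$ and $d(H,W)\ge3$. We call $H$ exceptional if it belongs to such a pair. For these pairs all the limits just described are zero, which leaves three questions.
\begin{enumerate}[label=(Q\arabic*)]
\item Which principal degrees and which limit laws can a subgraph count have?
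\item Which motifs are exceptional, and for which graphons?
\item How can one construct confidence sets that are valid for every principal degree?
\end{enumerate}

\subsection{Orders and Limit Laws}
Janson and Nowicki \cite{JN} described the limits of generalized $U$-statistics of any principal degree; see \cite{KR,HAO} for quantitative developments. These results do not say which degrees a subgraph count can attain. A count is a monotone function of the edges, and $d\geq 3$ imposes an overdetermined system of equations on $W$. The only exceptional pair we know of in the literature is the $3$-star in the balanced complete bipartite graphon \cite[Example 4.6]{BCJ}, where $d=4$. The closest analogue is the existence of proportional graphs, whose \emph{induced} counts in $G(n,p)$ have principal degree $3$ or $4$ \cite{BKR,JS}.

We show that subgraph counts are universal (Theorem \ref{thm:univ}). Every homogeneous rational polynomial in a suitable Gaussian vector, after Wick ordering, is the limit of the count of a connected motif. In one fixed graphon the $d$-th Hermite polynomial is obtained with $O(d)$ vertices. This answers (Q1) up to a constant factor in the size of the motif, and up to closure for the laws.

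\subsection{Exceptional Motifs and Graphons}
Question (Q2) was posed in \cite{BCJ} and raised again in \cite{CDB}. Cliques \cite{HPS}, the $2$-star, and the $4$-cycle \cite{BCJ} are known not to be exceptional.

We first prove restrictions that hold for all motifs (Theorem \ref{thm:rigid}). They show, for instance, that $d\le2$ in the usual random geometric graphs. For a class of motifs containing all forests we then reduce (Q2) to a finite computation. We also prove that this computation is as hard as exact counting, in a precise sense (Theorem \ref{thm:class}). Stars and even cycles are classified explicitly in Section \ref{sec:examples}.

\subsection{Joint Confidence Sets}
Bootstraps for degenerate $U$-statistics of independent observations go back to \cite{AG,DM}. The graphon multiplier bootstrap of \cite{CDB} covers $d\le2$. For row-column exchangeable arrays, Le Minh \cite{LeM} gives uniform inference when the limit is Gaussian, and a conservative procedure otherwise. In Section \ref{sec:boot} we extend the method of \cite{CDB} to all principal degrees, which answers (Q3) for each fixed graphon.

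\section{Fluctuations Beyond the Second Order}

We collect the definitions in Section \ref{sec:def} and then state the results. Proofs are in the appendices.

\subsection{Principal Degree and Conditional Densities}\label{sec:def}
For a $k$-set $V\subseteq[n]$ let $f_V=\hat t(H,G_n[V])$, so that $\hat t(H,G_n)$ is the average of the $f_V$. For $I\subseteq V$ put
\begin{equation}\label{eq:gh}
g_I=\E[f_V\mid U_i,Y_{ij}:i,j\in I],\qquad h_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}g_J .
\end{equation}
These do not depend on $V$. The $h_I$ are orthogonal, and
\begin{equation}\label{eq:hoeff}
\hat t(H,G_n)=\sum_{j=0}^k\binom kj\binom nj^{-1}\sum_{|I|=j}h_I .
\end{equation}
The principal degree is the least $j\geq1$ with $h_{[j]}\ne0$, or equivalently with $g_{[j]}$ nonconstant. This gives \eqref{eq:var}. Such a $j$ exists when $0<t(H,W)<1$, because by Ramsey's theorem a constant $f_V$ must equal $0$ or $1$.

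Let $\hat g_I$ be the average of $f_V$ over all $V\supseteq I$. Two terms whose index sets meet only in $I$ are conditionally independent given the variables on $I$. Hence
\begin{equation}\label{eq:ghat}
\E(\hat g_I-g_I)^2=O(1/n).
\end{equation}

As in \cite{BCJ,CDB}, let $t_a(x,H,W)$ and $t_{a,b}(x,y,H,W)$ be the integral defining $t(H,W)$ with $x_a=x$, respectively $(x_a,x_b)=(x,y)$, held fixed. Summing over ordered pairs $a\ne b$, define
\[
A(x,y)=\sum_{ab\in E(H)}t_{a,b}(x,y,H-ab,W),\qquad B(x,y)=\sum_{ab\notin E(H)}t_{a,b}(x,y,H,W).
\]
Then $k(k-1)g_{\{1,2\}}=\one\{Y_{12}\le W(U_1,U_2)\}A(U_1,U_2)+B(U_1,U_2)$. So a pair with $0<t(H,W)<1$ is exceptional if and only if, almost everywhere,
\begin{equation}\label{eq:exc}
W(1-W)A=0\qquad\text{and}\qquad WA+B=c:=k(k-1)\,t(H,W).
\end{equation}
Products of kernels are pointwise. Integrating the second equation gives $\sum_at_a(x,H,W)=k\,t(H,W)$.

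\begin{definition}
The \emph{active part} of $W$ with respect to $H$ is $W^*=W\one\{A>0\}$.
\end{definition}

Almost surely no copy of $H$ uses an edge $ij$ with $A(U_i,U_j)=0$. Replacing $W$ by $W^*$ therefore preserves the copies of $H$, the principal degree, and the kernels $WA$ and $B$.

\subsection{Universality}
For a probability vector $\mu$, let $T_\mu$ be the complete multipartite graphon whose parts have measures $\mu_i$. For $\mu\in\mathbb R^q$, let
\[
\bm Z\sim N_q(\bm 0,\mathrm{diag}(\mu)-\mu\mu^\top).
\]
This vector is nonsingular on the hyperplane $\mathbb H=\{u:\sum_iu_i=0\}$. If $R$ is a homogeneous polynomial of degree $d$, the Wick polynomial $\wick{R(\bm Z)}$ is the projection of $R(\bm Z)$ on the $d$-th Wiener chaos \cite{Jan}. For a standard normal $Z$, $\wick{Z^d}$ is the Hermite polynomial $\mathrm{He}_d(Z)$.

\begin{theorem}\label{thm:univ}
Let $\mu$ have $q\ge3$ distinct positive rational entries, and let $G_n\sim G(n,T_\mu)$.
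\begin{enumerate}
\item Let $R$ be a homogeneous polynomial of degree $d\ge1$ with rational coefficients, not identically zero on $\mathbb H$. There is a connected motif $H$ with $d(H,T_\mu)=d$ and
\[
n^{d/2}\left(\frac{X(H,G_n)}{\E X(H,G_n)}-1\right)\dto\wick{R(\bm Z)}.
\]
The convergence holds jointly for any finite collection of such polynomials.
\item Let $\mu=(\frac16,\frac13,\frac12)$. There is an absolute constant $C$ such that, for every $d\ge1$, some connected motif with at most $Cd$ vertices has principal degree $d$, and the limit above is $(2\sqrt5/11)^d\,\mathrm{He}_d(Z)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{sec:univpf}. It constructs $H$ so that the color class sizes of a random proper coloring imitate a multinomial vector up to a prescribed order. A coloring can simulate any sampling circuit. The difficulty is that the vertices carrying out the simulation are counted too, so the circuit must be much smaller than the sample it produces.

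\subsection{Rigidity}
In part (3) below, the latent space $[0,1]$ is replaced by a complete separable metric space with a Borel probability measure. All the definitions carry over. We use the neighborhood distance of Lov\'asz and Szegedy \cite{LS},
\[
r(x,x')=\int|W(x,y)-W(x',y)|\dd y .
\]

\begin{theorem}\label{thm:rigid}
Let $H$ be any motif.
\begin{enumerate}
\item If $(H,W)$ is exceptional with principal degree $d$, then $W^*$ is $\{0,1\}$-valued almost everywhere, and $n^{d/2}(\hat t(H,G_n)-t(H,W))$ converges in law to a nonzero element of the $d$-th Wiener chaos.
\item There is a computable $\delta(H)>0$ such that $t(H,W)\ge\delta(H)$ for all exceptional pairs $(H,W)$.
\item Suppose the latent space is geodesic, its measure has full support, and $r(x,x')\le C\,\mathrm{dist}(x,x')^\beta$ for all $x,x'$ and some $\beta>1/2$. Then $(H,W)$ is not exceptional.
\end{enumerate}
\end{theorem}

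Part (1) is a simple extension of an observation in \cite{BCJ} for bipartite motifs. Part (3) applies, with $\beta=1$, to random geometric graphs on spheres, tori, and convex bodies with a bounded positive sampling density. For these models the two regimes in \cite{BCJ,CDB} are therefore exhaustive.

\begin{corollary}
The largest principal degree of a motif with at most $k$ vertices is $\Theta(k)$. For each $d\ge3$, the limit laws of $n^{d/2}(X/\E X-1)$, over all pairs of principal degree $d$, form a dense subset of the laws of the $d$-th Wiener chaos in the $2$-Wasserstein metric. Both statements remain true for connected motifs.
\end{corollary}

\begin{proof}
The first statement follows from $d\le k$ and Theorem \ref{thm:univ}(2). The inclusion in the second is Theorem \ref{thm:rigid}(1). Homogeneous Wick polynomials in finitely many independent Gaussians are $L^2$-dense in the $d$-th chaos. Each has the law of some $\wick{R(\bm Z)}$ with $q$ large, and $R$ can be approximated by rational polynomials. Theorem \ref{thm:univ}(1) now gives density.
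\end{proof}

\subsection{Deciding Whether a Motif Is Exceptional}
Let $\mathcal B$ be the class of motifs that have a bipartite component containing a bridge. It includes all forests and all bipartite motifs with a leaf.

\begin{theorem}\label{thm:class}\leavevmode
\begin{enumerate}
\item For $H\in\mathcal B$ there is a computable $N(H)$ such that, in every exceptional pair $(H,W)$, the active part $W^*$ is a $\{0,1\}$-valued block graphon with at most $N(H)$ blocks. Hence it is decidable whether a motif in $\mathcal B$ is exceptional.
\item Let $\mathcal E$ be the set of exceptional motifs in $\mathcal B$ that are bipartite and have maximum degree at most $10$. Then $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathcal E}$. Consequently, neither $\mathcal E$ nor the set of all exceptional motifs is in the polynomial hierarchy, unless the hierarchy collapses.
\end{enumerate}
\end{theorem}

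\begin{remark}
If the hierarchy does not collapse, part (2) rules out every efficiently checkable answer to (Q2). It also rules out answers that use a fixed number of quantifiers over certificates of polynomial size. The motifs in its proof are disconnected. We do not know whether (Q2) is decidable for all motifs.
\end{remark}

\section{Examples}\label{sec:examples}

The $2$-star, the $3$-star, and the $4$-cycle were treated separately in \cite{BCJ}. The next result, proved in Appendix \ref{sec:expf}, settles the families to which they belong. The case $K_{1,5}$ is used in the proof of Theorem \ref{thm:class}(2).

\begin{prop}\label{prop:ex}
No even cycle is exceptional. The pair $(K_{1,s},W)$ is exceptional if and only if $s\ge3$ is odd and $W$ is, almost everywhere, complete multipartite with $(s+1)/2$ parts of equal measure. The principal degree is then $4$ for $s=3$, and $3$ for $s\ge5$.
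\end{prop}

\section{Multiplier Bootstrap at Every Order}\label{sec:boot}

Densities multiply over disjoint unions and are unchanged by adding isolated vertices. Up to an additive constant, any polynomial $\theta(W)$ in motif densities is therefore a linear combination of densities of motifs on a common vertex set $[k]$. Let $\hat\theta$ be the corresponding combination of the estimates $\hat t$. Define $f_V,g_I,h_I,\hat g_I$ by linearity, and define the principal degree as before. Equations \eqref{eq:hoeff} and \eqref{eq:ghat} still hold. One example is the quasirandomness functional $t(K_2,W)^4-t(C_4,W)$ used in \cite{CDB} to test for global structure.

Define $\hat h_I$ from the observable quantities $\hat g_J$ as in \eqref{eq:gh}. Estimate the principal degree by
\[
\hat d=\min\Big\{1\le j\le k:\ \binom nj^{-1}\sum_{|I|=j}\hat h_I^2>n^{-1/2}\Big\},
\]
with $\hat d=k$ if the set is empty. For independent standard normal multipliers $\xi_1,\dots,\xi_n$, let
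\[
\hat\Xi=n^{\hat d/2}\binom k{\hat d}\binom n{\hat d}^{-1}\sum_{|I|=\hat d}\hat h_I\prod_{i\in I}\xi_i .
\]
For several functionals $\theta_1,\dots,\theta_p$, use the same multipliers to form the vector $\hat{\bm\Xi}$. Let $\hat q_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\|\hat{\bm\Xi}\|_2$ given $G_n$.

\begin{theorem}\label{thm:boot}
Fix $W$, and suppose that none of the $p$ kernels $f_V$ is almost surely constant. Let $d_1,\dots,d_p$ be their principal degrees. Then $\P(\hat d_i=d_i)\to1$ for each $i$. The law of $(n^{d_i/2}(\hat\theta_i-\theta_i(W)))_{i\le p}$ has a weak limit, and the conditional law of $\hat{\bm\Xi}$ given $G_n$ converges in probability to the same limit. For every $\alpha\in(0,1)$, the set
\[
\big\{\vartheta\in\mathbb R^p:\ \|(n^{\hat d_i/2}(\hat\theta_i-\vartheta_i))_{i\le p}\|_2\le\hat q_{1-\alpha}\big\}
\]
contains $(\theta_i(W))_{i\le p}$ with probability tending to $1-\alpha$.
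\end{theorem}

For a motif density, the only assumption is $0<t(H,W)<1$. The proof is in Appendix \ref{sec:bootpf}.

\appendix

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univpf}

Let $e_j$ be the elementary symmetric polynomials in $\nu=(\nu_1,\dots,\nu_q)$. Summing over the proper $q$-colorings $\chi$ of $H$, define
\[
P_H(\nu)=\sum_\chi\prod_{a\in V(H)}\nu_{\chi(a)}.
\]
This is Stanley's chromatic symmetric function in $q$ variables. It equals $t(H,T_\nu)$ when $\nu$ is a probability vector.

\begin{lemma}\label{lem:taylor}
Let $\mu$ be a positive probability vector. Suppose $P_H(\mu+u)=P_H(\mu)+R(u)+O(|u|^{d+1})$ for $u\in\mathbb H$, where $R$ is homogeneous of degree $d\geq1$ and not identically zero on $\mathbb H$. Then $d(H,T_\mu)=d$ and $n^{d/2}(\hat t(H,G_n)-P_H(\mu))\dto\wick{R(\bm Z)}$, jointly for finitely many motifs.
\end{lemma}

\begin{proof}
Here $\hat t(H,G_n)$ is an ordinary $U$-statistic of the block labels. Its Hoeffding kernels $h_j:[q]^j\to\mathbb R$ are symmetric and have $\mu$-mean zero in each argument. Taking expectations in \eqref{eq:hoeff} under the label distribution $\mu+u$ gives
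\[
P_H(\mu+u)=\sum_j\binom kj\sum_{i_1,\dots,i_j}h_j(i_1,\dots,i_j)u_{i_1}\cdots u_{i_j}.
\]
The $j$-th term is unchanged when a multiple of $\mu$ is added to $u$. So it vanishes on $\mathbb H$ only if $h_j=0$, and this identifies $d$. By the joint limit theorem for degenerate $U$-statistics \cite{DyM}, the limit is
\[
\binom kd\sum h_d(i_1,\dots,i_d)\wick{Z_{i_1}\cdots Z_{i_d}}=\wick{R(\bm Z)}.\qedhere
\]
\end{proof}

\subsection{Simulating Circuits by Colorings}
A \emph{form} is a nonzero homogeneous polynomial in $\nu$ with nonnegative rational coefficients. We use Boolean circuits made of NAND gates. The size of a circuit is its number of inputs plus its number of gates.

Suppose a circuit has an acceptance bit and outputs a vector $\bm a(z)\in\mathbb Z_{\ge0}^q$ in binary on input $z$. We say that it \emph{computes}
\[
\sum_{z\text{ accepted}}\nu^{\bm a(z)}.
\]
Let $\cost(P)$ be the least size of a circuit computing a positive multiple of the form $P$. Running two circuits on separate inputs and adding their outputs shows that
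\[
\cost(PQ)\le\cost(P)+\cost(Q)+O(\log\deg PQ).
\]
We also use that $L$ integers of $\ell$ bits can be summed with $O(L\ell)$ gates, by a binary tree of adders. Constants in circuit sizes may depend on $q$ and $\mu$.

Coloring gadgets that preserve the number of solutions are well known \cite{Barb}. The next lemma also controls the sizes of the color classes.

\begin{lemma}\label{lem:realize}
For $q\ge3$ there is a constant $C_q$ with the following property. Let $P$ be a symmetric form of degree $k$ divisible by $e_q^M$, where $M\ge C_q(\cost(P)+k^{2/3})$. Then $P_H$ is a positive multiple of $P$ for some connected graph $H$ on $k$ vertices.
\end{lemma}

\begin{proof}
\emph{Step 1: unary output.} Take an optimal circuit for $P$. On accepted inputs, $\bm a'=\bm a(z)-(M,\dots,M)$ is nonnegative and has sum $k'=k-qM$. Let $\sigma=\lceil\sqrt k\rceil$. Divide $k'$ \emph{output vertices} into $\max(0,\lfloor k'/\sigma\rfloor-q)$ groups of size $\sigma$ and at most $(q+1)\sigma$ groups of size one.

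Since $\sum_i\lfloor a_i'/\sigma\rfloor\ge k'/\sigma-q$, we can greedily color consecutive runs of large groups, using color $i$ for at most $\lfloor a_i'/\sigma\rfloor$ of them. We then color runs of singletons so that exactly $a_i'$ vertices have color $i$. The endpoints of the runs take $O(\log^2k)$ gates to compute, and each group's color takes $O(\log k)$ more. We obtain a circuit of size $s=\cost(P)+O(\sqrt k\log k)$. For each group it has $q$ wires, of which only the one indexed by the group's color equals $1$.

\emph{Step 2: wires.} Index the colors modulo $q$. Start with a clique $p_1,\dots,p_q$, the \emph{palette}, and for now consider only colorings in which $p_i$ has color $i$. For each input or gate $x$, add a clique $x_1,\dots,x_q$ and join $x_i$ to every $p_j$ with $j\notin\{i,i+1\}$.

If $x_i$ has color $i+1$, then $x_{i+1}$ must have color $i+2$, and so on. Hence this clique has exactly two colorings: $x_i$ has color $i+x$ for all $i$, where $x\in\{0,1\}$ is the value of the wire. The palette itself serves as a wire of value $0$.

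\emph{Step 3: gates.} A \emph{probe} of the wires $(x^1,\dots,x^q)$ is a new vertex joined to $x^1_1,\dots,x^q_q$. Color $j$ is available to it exactly when $x^{j-1}=0$ and $x^j=1$. In particular, a probe of $(x,y,z,\dots,z)$ has one available color if $x,y,z$ are not all equal, and none otherwise. Call this probe $[x,y,z]$.

The three probes $[x,y,z]$, $[x,0,z]$, $[y,0,z]$ can all be colored if and only if $z=\mathrm{NAND}(x,y)$. Add them for every gate. Also add $[x,0,0]$ for the acceptance wire $x$, which forces $x=1$. Complete each of these probes to a $q$-clique with $q-1$ new vertices.

The graph built so far is partitioned into at most $4s+2$ cliques of size $q$, and $4s+2\le M$ if $C_q$ is large. Add unused wires until there are exactly $M$ cliques.

\emph{Step 4: counting.} Make each output vertex a probe of the $q$ wires of its group. Its only available color is then the color of its group. The resulting graph $H$ is connected and has $k$ vertices.

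Every accepted input extends to the same positive number of colorings, and no other input extends. Each such coloring has weight $e_q^M\nu^{\bm a'}=\nu^{\bm a(z)}$. So the colorings with the prescribed palette contribute a positive multiple of $P$. Since $P$ is symmetric, each of the $q!$ colorings of the palette contributes the same polynomial.
\end{proof}

\subsection{A Flat Form of Small Cost}
We next construct a form that equals $1$ to high order at $\mu$ and contains enough factors $e_q$ to pay for its own circuit. The first ingredient uses sparse parity checks, as in Gallager's codes \cite{Gal}.

\begin{lemma}\label{lem:flags}
Let $\ell\ge1$ and $\eta=2^{-\ell}$. There is $\gamma=\gamma(\ell)>0$ such that, for all large $L$, some circuit of size $O(\ell L)$, with an absolute implied constant, outputs bits $\epsilon_1,\dots,\epsilon_L$ with the following properties. For every input, $\sum_i\epsilon_i\le6\eta L$. For a uniformly random input, any set of at most $\gamma L$ of the bits consists of independent Bernoulli$(\eta)$ variables.
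\end{lemma}

\begin{proof}
Put $m=\lfloor\eta L/\ell\rfloor$ and $D=\lfloor m^2/(100L)\rfloor$. Choose linear functionals $\lambda_1,\dots,\lambda_L$ on $\mathbb F_2^m$, each the sum of four independently and uniformly chosen coordinates. A given set of $j$ functionals sums to zero only if its $4j$ coordinates can be matched in equal pairs. This has probability at most $(4j/m)^{2j}$. Moreover,
\[
\sum_{j=1}^D\binom Lj\Big(\frac{4j}m\Big)^{2j}\le\sum_{j\ge1}\Big(\frac{16eLD}{m^2}\Big)^j<1.
\]
So we can fix the functionals with any $D$ of them linearly independent.

The input consists of $z_1,\dots,z_\ell\in\mathbb F_2^m$. For fixed offsets $o_{is}\in\mathbb F_2$, let
\[
\epsilon_i=\one\{\lambda_i(z_s)=o_{is}\text{ for all }s\le\ell\}.
\]
Whatever the offsets, any $D$ of these bits are independent Bernoulli$(\eta)$ variables.

For a fixed input and uniformly random offsets, $\sum_i\epsilon_i$ is binomial with parameters $L$ and $\eta$. It exceeds $6\eta L$ with probability at most $2^{-6\eta L}$. There are at most $2^{\eta L}$ inputs, so some choice of offsets works for all of them.
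\end{proof}

\begin{lemma}\label{lem:flat}
For every $K$ there are $b\in\mathbb N$ and $\gamma>0$ such that, for all large $L$, some symmetric form $F_L$ of degree $bL$ satisfies
\[
F_L(\mu+u)=1+O(|u|^{\lfloor\gamma L\rfloor+1})\qquad(u\in\mathbb H,\ u\to0)
\]
and is divisible by $e_q^M$ with $M\ge K(\cost(F_L)+L)$.
\end{lemma}

\begin{proof}
Assume $\mu_1<\dots<\mu_q$ and take $b$ large. Put $\ell=\lceil\log^2b\rceil$ and $\eta=2^{-\ell}$. Let $l_i=\lceil b\mu_i-b^{2/3}\rceil$ and $m_i=\lfloor b\mu_i+b^{2/3}\rfloor$. Let $\mathcal N$ be the set of integer vectors $\bm a$ with sum $b$ whose increasing rearrangement satisfies $l_i\le a_i^*\le m_i$ for all $i$. Define
\[
\Pi(\nu)=\sum_{\bm a\in\mathcal N}\binom b{\bm a}\nu^{\bm a},\qquad P_0=\frac{\Pi}{\Pi(\mu)},\qquad P_1=\frac{e_1^b-(1-\eta)P_0}\eta .
\]
Sorting does not increase the distance to $b\mu$ in the maximum norm. Hence Hoeffding's inequality gives $\Pi(\mu)\ge1-2qe^{-2b^{1/3}}\ge1-\eta$. It follows that $P_0$ and $P_1$ are symmetric forms, and both equal $1$ at $\mu$.

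Take the bits of Lemma \ref{lem:flags}, let $J=\sum_i\epsilon_i$, and define
\[
F_L=\E\prod_{i=1}^LP_{\epsilon_i}=\E\big[P_0^{L-J}P_1^J\big].
\]

\emph{Flatness.} For $u\in\mathbb H$ write $P_{\epsilon_i}(\mu+u)=1+\delta_i$. Then $\delta_i=O(|u|)$. Also $\E\delta_i=0$, because $(1-\eta)P_0+\eta P_1=e_1^b$. In the expansion of $\E\prod_i(1+\delta_i)$, every term with between $1$ and $\gamma L$ factors therefore vanishes.

\emph{Divisibility.} The form $P_0$ is divisible by $e_q^{l_1}$, and $L-J\ge L/2$ for every input. So we can take $M\ge\mu_1bL/4$.

\emph{Cost.} We first build a small circuit for $P_0$. Its inputs are $\bm a$ and nonnegative integers $y_{ij}$ for $l_i<j\le m_i$, each with $\lceil\log_2(b+1)\rceil$ bits. It accepts when $\bm a\in\mathcal N$, when $y_{ij}<j$ for $j>a_i^*$, and when $y_{ij}=0$ for $j\le a_i^*$. It outputs $\bm a$. Each $\bm a\in\mathcal N$ is accepted $\prod_im_i!/a_i^*!$ times. So this circuit has size $O(b^{2/3}\log b)$ and computes $\Lambda P_0$, where $\Lambda=\Pi(\mu)(\prod_im_i!)/b!$.

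Choose a positive integer $\Theta$ such that $\Theta\Lambda P_1$ has integer coefficients. We can take $\Theta$ and these coefficients to have $b^{O(1)}$ bits. There is then a circuit of size $b^{O(1)}$, with a switch, that computes $\Theta\Lambda P_1$ when on and the constant $\Theta$ when off. It reads an exponent vector and a nonnegative integer, and accepts if the integer is less than the tabulated coefficient.

Now combine the circuit of Lemma \ref{lem:flags} with $L$ small circuits and $J_0=\lfloor6\eta L\rfloor$ large ones. If $\epsilon_i=1$, make the $i$-th small circuit accept only its zero input and output zero. The switches of the large circuits are additional inputs, required to be nonincreasing and to have sum $J$. Accept when all parts accept, and add their outputs. Each input to the circuit of Lemma \ref{lem:flags} contributes
\[
(\Lambda P_0)^{L-J}(\Theta\Lambda P_1)^J\Theta^{J_0-J}=\Lambda^L\Theta^{J_0}P_0^{L-J}P_1^J .
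\]
Thus we have computed a multiple of $F_L$, and
\[
\cost(F_L)=O\big(L(\ell+b^{2/3}\log b+\eta b^{O(1)})\big)=O(Lb^{2/3}\log b),
\]
with constants independent of $b$ and $L$. Since $M\ge\mu_1bL/4$, a sufficiently large fixed $b$ proves the lemma.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:univ}}
Let $Q$ be any symmetric form and let $d\ge1$. Apply Lemma \ref{lem:flat} with $K=C_q$, and take $L$ to be a large constant multiple of $d+\deg Q+\cost(Q)$. Then $\gamma L\ge d$, and $QF_L$ satisfies the hypothesis of Lemma \ref{lem:realize}. We obtain a connected motif $H$ and $\lambda>0$ with
\begin{equation}\label{eq:jet}
P_H(\mu+u)=\lambda Q(\mu+u)+O(|u|^{d+1})\ \text{ on }\mathbb H,\qquad|V(H)|=O(d+\deg Q+\cost(Q)).
\end{equation}

For part (1), let $s_j=\sum_i\nu_i^j$. The $\mu_i$ are distinct, so by the Vandermonde determinant the differentials of $s_2,\dots,s_q$ at $\mu$ form a rational basis of the dual of $\mathbb H$. Express $R$ in this basis, and substitute $s_j-s_j(\mu)$ for the differential of $s_j$. Homogenizing with powers of $e_1$ gives a symmetric rational polynomial $Q_0$, homogeneous of some degree $l$, with $Q_0(\mu+u)=R(u)+O(|u|^{d+1})$ on $\mathbb H$.

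For a large integer $N$, the polynomial $Q=(e_1^l+Q_0/N)^N$ is a form, and $Q(\mu+u)=1+R(u)+O(|u|^{d+1})$. Part (1) follows from \eqref{eq:jet} and Lemma \ref{lem:taylor}, since $X/\E X=\hat t/\lambda$.

For part (2), let $\pi_0=\frac{18}{11}e_2$ and $\pi_1=e_1^2-\pi_0=s_2+\frac4{11}e_2$. These forms both equal $\frac12$ at $\mu$. Take
\[
Q=(\pi_0+\pi_1)^d+(\pi_0-\pi_1)^d=2\sum_{\substack{\epsilon\in\{0,1\}^d\\ \sum_i\epsilon_i\text{ even}}}\prod_{i=1}^d\pi_{\epsilon_i}.
\]
Its degree is $2d$. Its cost is $O(d)$: use a parity check and $d$ circuits of bounded size computing $11\pi_{\epsilon_i}$. On $\mathbb H$,
\[
Q(\mu+u)=1+\big(-\tfrac{36}{11}\langle\mu,u\rangle\big)^d+O(|u|^{d+1}).
\]
Since $\Var\langle\mu,\bm Z\rangle=5/324$, part (2) follows in the same way.\hfill$\Box$

\section{Proof of Theorem \ref{thm:rigid}}

Write $t=t(H,W)$.

\subsection{Proof of Part (1)} The first equation in \eqref{eq:exc} says that $W^*$ is $\{0,1\}$-valued. Hence $\hat t(H,G_n)$ is almost surely an ordinary $U$-statistic of $U_1,\dots,U_n$. By \cite{DyM}, its limit is $\binom kd$ times the $d$-fold Wiener--It\^o integral of the nonzero kernel $h_{[d]}$.

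\subsection{Proof of Part (2)} The graph removal lemma \cite{Fox} gives a computable $\delta>0$ with the following property. An $n$-vertex graph with fewer than $\delta n^k$ labeled copies of $H$ can be made $H$-free by deleting at most $n^2/k^2$ edges.

The number of labeled copies in $G_n$ containing the vertices $i$ and $j$ is $N_{ij}=k!\binom{n-2}{k-2}\hat g_{\{i,j\}}$. For an exceptional pair $g_{\{i,j\}}=t$, so \eqref{eq:ghat} gives
\[
\sum_{i<j}|N_{ij}-k(k-1)t\,n^{k-2}|=o_P(n^k).
\]
Thus deleting any $n^2/k^2$ edges destroys at most $(1-1/k)t\,n^k+o_P(n^k)$ labeled copies. There are $(t+o_P(1))n^k$ copies in all, so $0<t<\delta$ is impossible.

\subsection{Proof of Part (3)} Changing the edges at one vertex one at a time gives, for all $x,x',y$,
\begin{equation}\label{eq:lip}
|B(x,y)-B(x',y)|\le k^3r(x,x').
\end{equation}
Suppose the pair is exceptional. By part (1), $\Phi=\prod_{ab\in E(H)}W(x_a,x_b)$ is $\{0,1\}$-valued almost everywhere. Let $\Phi_{a,x}$ be its section at $x_a=x$, and define the pseudometric
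\[
D(x,x')=\sum_a\|\Phi_{a,x}-\Phi_{a,x'}\|_1 .
\]
It is continuous, since $D\le k^2r$.

Let $\Gamma=\{y:W(x,y)=1,\ W(x',y)=0\}$. If $\Phi_{a,x}=1$ and $\Phi_{a,x'}=0$, then some neighbor of $a$ is mapped into $\Gamma$. The measure of such configurations, summed over $a$, is at most $\int_\Gamma A(x,y)\dd y$. For almost every $(x,x')$ and almost every $y\in\Gamma$, equations \eqref{eq:exc} and \eqref{eq:lip} give
\[
A(x,y)=B(x',y)-B(x,y)\le k^3r(x,x').
\]
Adding the same estimate with $x$ and $x'$ exchanged yields $D\le k^3r^2$ almost everywhere. By continuity and full support, this holds everywhere.

Cut a geodesic from $x$ to $x'$ into $N$ equal pieces. Then $D(x,x')=O(N^{1-2\beta})\to0$. So $\Phi$ is almost everywhere independent of each coordinate, and is therefore constant. This gives $t\in\{0,1\}$, a contradiction.\hfill$\Box$

\section{Proof of Proposition \ref{prop:ex}}\label{sec:expf}

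Write $\deg(x)=\int W(x,y)\dd y$, and let $W^{(j)}$ be the kernel of the $j$-th power of the integral operator of $W$. Suppose $(H,W)$ is exceptional, and replace $W$ by $W^*$. By \eqref{eq:exc}, $B\le c$ and $W=\one\{B<c\}$ almost everywhere.

\emph{Reduction to complete multipartite graphons.} For $K_{1,1}$ we have $B=0$, so $W=1$, which is excluded. For $K_{1,s}$ with $s\ge2$,
\begin{equation}\label{eq:star}
A(x,y)=s\big(\deg(x)^{s-1}+\deg(y)^{s-1}\big),\quad B(x,y)=s(s-1)\int W(x,z)W(y,z)\deg(z)^{s-2}\dd z .
\end{equation}
For an even cycle $C_k$, let $(\lambda_i,\psi_i)$ be the orthonormal eigensystem of $W$. Then
\[
B(x,y)=k\sum_{j=2}^{k-2}W^{(j)}(x,y)W^{(k-j)}(x,y)=k\sum_{i,l}\lambda_i^2\lambda_l^2\Big(\sum_{j=0}^{k-4}\lambda_i^j\lambda_l^{k-4-j}\Big)(\psi_i\psi_l)(x)(\psi_i\psi_l)(y).
\]
The series converges absolutely because $\sum_i\lambda_i^2\psi_i(x)^2\le1$. The inner sum is a divided difference of the increasing function $\lambda^{k-3}$, so it is nonnegative.

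In both cases $B(x,y)=\langle v_x,v_y\rangle$ for vectors in a separable Hilbert space. The inequality $B\le c$ extends by continuity to the support of the law of $v_{U_1}$, so $\|v_x\|^2\le c$ almost everywhere. Therefore $W(x,y)=0$ exactly when $v_x=v_y$ and $\|v_x\|^2=c$, up to null sets.

It follows that the zero set of $W$ is a countable union of squares $\Omega_i\times\Omega_i$, with the $\Omega_i$ disjoint and of positive measure. There is at least one square, since $t(H,W)<1$. The remaining set $\Omega_0$ is joined to everything. For $x\in\Omega_0$ and $x'\in\Omega_1$ we have $t_a(x,H,W)\ge t_a(x',H,W)$. If $\Omega_0$ had positive measure, the inequality would be strict: map a neighbor of $a$ to $\Omega_1$ and the other vertices to $\Omega_0$. This contradicts the constancy of $\sum_at_a$.

So $W=T_\mu$, with at least two and possibly countably many parts. By \eqref{eq:exc}, the first two derivatives of $P_H$ at $\mu$ vanish in every finitely supported direction with sum zero.

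\emph{Even cycles.} Vary $(\nu_1,\nu_2)=(\mu_1+u,\mu_2-u)$. Group the colorings by the set of vertices colored $1$ or $2$ and by the colors elsewhere. Each component induced by this set is a path or the whole cycle. It contributes $2(\nu_1\nu_2)^j$ or $(\nu_1+\nu_2)(\nu_1\nu_2)^j$ for some $j$. Thus $P_H$ is a nonconstant polynomial with nonnegative coefficients in
\[
\nu_1\nu_2=\mu_1\mu_2+(\mu_2-\mu_1)u-u^2 .
\]
Its first two derivatives at $u=0$ cannot both vanish.

\emph{Stars.} Here $P_H=\sum_i\phi(\nu_i)$, where $\phi(x)=x(1-x)^s$ and $\phi''(x)=s(1-x)^{s-2}((s+1)x-2)$. We need $\phi''(\mu_i)+\phi''(\mu_j)=0$ for all $i\ne j$. With at least three parts, this forces $\mu_i=2/(s+1)$ for all $i$. Conversely, at that point the leading term of $P_H(\mu+u)-P_H(\mu)$ is a nonzero multiple of $\sum_iu_i^3$, so $d=3$.

With two parts, put $\nu_1/\nu_2=e^{2\theta}$. Then $P_H=2\cosh((s-1)\theta)/(2\cosh\theta)^{s+1}$, and the conditions become
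\[
(s-1)\tanh((s-1)\theta)=(s+1)\tanh\theta,\qquad\frac{(s-1)^2}{\cosh^2((s-1)\theta)}=\frac{s+1}{\cosh^2\theta}.
\]
If $\theta\ne0$, their quotient gives $\sinh(2(s-1)\theta)=(s-1)\sinh2\theta$. This forces $s=2$, which violates the first equation. Hence $\theta=0$ and $s=3$. In that case $P_H(\frac12+u,\frac12-u)=\frac18-2u^4$, so $d=4$.

Finally, the original graphon dominates $W^*$, so it has positive degrees. By \eqref{eq:star} it has $A>0$ almost everywhere, and it therefore equals $W^*$.\hfill$\Box$

\section{Proof of Theorem \ref{thm:class}}

\subsection{Proof of Part (1)}
Delete the isolated vertices of $H$, and replace $W$ by a $\{0,1\}$-valued version of $W^*$. For almost every $x$,
\[
c\deg(x)\ge\int W(x,y)A(x,y)\dd y\ge\sum_at_a(x,H,W)=k\,t(H,W),
\]
so $\deg(x)\ge1/k$. A rooted bipartite graph $(F,a)$ with at most $k$ vertices embeds in $K_{k+1,k}$ with its root on the larger side. Two applications of Jensen's inequality then give
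\[
t_a(x,F,W)\ge\Big(\iint W(x,y)W(y,z)\dd y\dd z\Big)^{k^2}\ge k^{-2k^2}.
\]
Apply this to the two sides of the bridge. The other components together have density at least $t(H,W)\ge\delta(H)$. Hence
\[
A\ge a_0:=k^{-4k^2}\delta(H)\quad\text{almost everywhere.}
\]

By \eqref{eq:exc}, $B=c$ where $W=0$, and $B\le c-a_0$ where $W=1$. Put $r_0=a_0/k^3$. By \eqref{eq:lip}, after discarding a null set of points,
\begin{equation}\label{eq:gap}
r(x,x')<r_0\quad\Longrightarrow\quad r(x,x')=0 .
\end{equation}
Call points at distance zero \emph{twins}. It remains to bound the number of twin classes.

The kernel $B$ is an average, over $z\in[0,1]^{k-2}$, of functions with values in $[0,k^2]$. Each depends on $x$ and $y$ only through their adjacencies to the coordinates of $z$. Sampling $L$ independent values of $z$ shows that there is a block function $B'$, with at most $2^{kL}$ blocks, such that $\|B-B'\|_2^2\le k^4/L$. Then $W'=\one\{B'<c-a_0/2\}$ satisfies
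\[
\|W-W'\|_1\le\frac{4k^4}{a_0^2L}<\frac{r_0^2}2
\]
for a computable $L$.

Outside a set of measure less than $r_0$, we have $\|W(x,\cdot)-W'(x,\cdot)\|_1<r_0/2$. Two such points in the same block are twins, by \eqref{eq:gap}. So at most $2^{kL}$ twin classes cover all but a set of measure less than $r_0$. By symmetry, almost every row of $W$ is almost everywhere constant on each of these classes. Two rows with the same constants are twins, again by \eqref{eq:gap}. Thus $W$ has at most $N(H)=2^{2^{kL}}$ blocks.

For each of the finitely many $0$--$1$ block patterns, exceptionality is a system of polynomial equations and inequalities in the block measures. Its solvability is decidable by Tarski's theorem.\hfill$\Box$

\subsection{Forcing the Graphon}
Let $S=K_{1,5}$ and $T=T_{(1/3,1/3,1/3)}$. Write $|F|$ for the number of vertices of $F$. We show that adding polynomially many copies of $S$ to a suitable graph leaves $T$ as the only candidate graphon.

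Call a graph \emph{layered} if its maximum degree is at most $10$ and its vertices can be given levels in $\{1,2,3,4\}$ so that each vertex has at most two neighbors of equal or lower level. Subgraphs of layered graphs are layered. The next proof is an induction of the kind used for the Lov\'asz local lemma.

\begin{lemma}\label{lem:local}
There are absolute constants $K_0$ and $\varepsilon_0>0$ such that, if $\{x:\deg(x)<3/5\}$ has measure at most $\varepsilon_0$, then $t(F-a,W)\le K_0t(F,W)$ for every layered $F$ and every vertex $a$ of $F$.
\end{lemma}

\begin{proof}
Take $K_0=2\cdot10^{1111}$ and $\varepsilon_0=1/(22220K_0)$, and call $x$ \emph{good} if $\deg(x)\ge3/5$. We induct on $|F|$, giving the graph with no vertices density $1$.

Let $I$ consist of $a$ and the vertices reachable from it along paths with strictly increasing levels. Then $|I|\le1111$, and $I$ has at most $11110$ neighbors in $F'=F-I$. The part of the integral $t(F',W)$ in which a given vertex $v$ is not mapped to a good point is at most $\varepsilon_0t(F'-v,W)\le\varepsilon_0K_0t(F',W)$. So at least half of the integral comes from maps sending all neighbors of $I$ to good points.

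Extend such a map to $I$ in order of level, using only good points. Each new vertex has at most two neighbors already placed, because its neighbors of higher level lie in $I$. It therefore contributes a factor of at least $\frac35+\frac35-1-\varepsilon_0\ge\frac1{10}$. Hence $t(F,W)\ge t(F',W)/K_0\ge t(F-a,W)/K_0$.
\end{proof}

\begin{lemma}\label{lem:force}
There is an absolute constant $C_0$ with the following property. Let $F$ be layered, with $|F|\geq1$, and let $H$ be the disjoint union of $F$ and $m\ge C_0|F|^3$ copies of $S$. If $H$ is exceptional, then $(H,T)$ is exceptional.
\end{lemma}

\begin{proof}
Consider any sequence of exceptional pairs $(H,W)$ of this form with $m/|F|^3\to\infty$, and replace each $W$ by its active part. It suffices to show that $W$ is balanced complete tripartite along a subsequence.

\emph{Step 1: approximate structure.} For a graph $G$ of positive density, put
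\[
\rho_G(x)=\frac{\sum_at_a(x,G,W)}{t(G,W)},\qquad\kappa_G(x,y)=\frac{\sum_{a\ne b}t_{a,b}(x,y,G,W)}{t(G,W)}.
\]
These are nonnegative, with integrals $|G|$ and $|G|(|G|-1)$. Both $\rho_G$ and $\kappa_G-\rho_G\otimes\rho_G$ are additive over disjoint unions. By \eqref{eq:exc}, $\rho_H=k$ and $\kappa_H=k(k-1)$, where $k=6m+|F|$. Thus
\begin{equation}\label{eq:add}
\rho_S-6=\frac{|F|-\rho_F}m,\qquad\kappa_S-\rho_S\otimes\rho_S+6=\frac{\rho_F\otimes\rho_F-\kappa_F-|F|}m .
\end{equation}
It follows that $\|\kappa_S-30\|_1\to0$. The five edges of $S$ give $\iint W\kappa_S\ge10$. So the edge density is at least $\frac13-o(1)$, and $t(S,W)\ge3^{-5}-o(1)$.

For the motif $S$, the variable $g_{\{1,2\}}=t(S,W)\kappa_S(U_1,U_2)/30$ lies in $[0,1]$, so its variance tends to zero. This variance equals $\Cov(f_V,f_{V'})$ with $|V\cap V'|=2$, which is a polynomial in densities of simple graphs. Pass to a subsequence along which all such densities converge to those of a graphon $W_\infty$ \cite{Lov}. Either $W_\infty=1$, or $(S,W_\infty)$ is exceptional. By Proposition \ref{prop:ex}, $W_\infty$ has constant degree $p\in\{1,\frac23\}$. Hence $\|\deg-p\|_2\to0$ and $t(S,W)\to p^5$.

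\emph{Step 2: exact structure.} Lemma \ref{lem:local} now applies and gives $\rho_F\le K_0|F|$ and $\kappa_F\le K_0^2|F|^2$. By \eqref{eq:add}, $\rho_S\to6$ and $\kappa_S\to30$ in $L^\infty$. The error terms in this step are all in $L^\infty$. We have
\[
6p^5+o(1)=t(S,W)\rho_S(x)=\deg(x)^5+5p^4\deg(x)+o(1),
\]
so $\deg=p+o(1)$. Then \eqref{eq:star} gives $30p^5=10p^4W+20p^3W^{(2)}+o(1)$, and therefore
\[
r(x,y)=\deg(x)+\deg(y)-2W^{(2)}(x,y)=2p-3p^2+pW(x,y)+o(1).
\]
If $p=1$, then $r\ge0$ eventually forces $W=1$, contrary to $t(H,W)<1$. So $p=\frac23$ and $r=\frac23W+o(1)$.

Eventually, $r\le0.1$ almost everywhere on $\{W=0\}$ and $r\ge0.6$ almost everywhere on $\{W=1\}$. On the support of the law of $W(U_1,\cdot)$ in $L^1$, no distance then lies in $(0.1,0.6)$. Hence $r\le0.1$ is an equivalence relation there, and $W$ is complete multipartite. Since $\deg=\frac23+o(1)$, we get $W=T_\mu$ with three parts and $\mu\to(\frac13,\frac13,\frac13)$.

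\emph{Step 3: exact weights.} Let $\partial_1$ and $\partial_2$ be the derivatives in the directions $(1,0,-1)$ and $(0,1,-1)$. Put $D_G=(\partial_1^2-\partial_2^2)\log P_G$. The function $mD_S+D_F$ vanishes at $\mu$, because the pair is exceptional. It also vanishes where $\nu_1=\nu_2$, by symmetry. If $\mu_1\ne\mu_2$, Rolle's theorem gives a zero of $(\partial_1-\partial_2)(mD_S+D_F)$ within $o(1)$ of the center of the simplex.

Near the center, the third derivatives of $\log P_F$ are $O(|F|^3)$, since $P_F$ has degree $|F|$ and nonnegative coefficients. At the center, the first two derivatives of $P_S$ vanish on $\mathbb H$. With $\phi(x)=x(1-x)^5$, this gives
\[
(\partial_1-\partial_2)D_S=2\phi'''(\tfrac13)/t(S,T)\ne0
\]
there. Since $m/|F|^3\to\infty$, the zero eventually cannot exist. Thus $\mu_1=\mu_2$, and likewise $\mu_2=\mu_3$.
\end{proof}

\subsection{Proof of Part (2)}
Let $\chi$ be a uniform proper $3$-coloring of a bipartite graph $G$, and let $\omega=e^{2\pi\mathrm i/3}$. Define
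\[
C_G(a,b)=\E\,\omega^{\chi(a)-\chi(b)}=\tfrac32\P(\chi(a)=\chi(b))-\tfrac12,\qquad\Delta(G)=\sum_{a\ne b}C_G(a,b).
\]
For $W=T$, the kernel $\kappa_G$ takes one value within parts and one between parts. The first is $3\sum_{a\ne b}\P(\chi(a)=\chi(b))$. So $\kappa_G$ is constant exactly when $\Delta(G)=0$. Moreover, $\Delta$ is additive over disjoint unions, and $\Delta(S)=0$.

By Lemma \ref{lem:force}, for a bipartite layered graph $F$ the statement $\Delta(F)=0$ is therefore equivalent to membership in $\mathcal E$ of a motif constructed in polynomial time. We use these statements to verify exact counts.

\emph{Step 1: adding constants.} In a tree, $C_G(a,b)=(-\frac12)^{\mathrm{dist}(a,b)}$. For the path with $l$ edges,
\[
\Delta=2\sum_{j=1}^l(l+1-j)(-\tfrac12)^j,
\]
which is an odd multiple of $2^{1-l}$ and has absolute value at most $2l$. Also $\Delta(K_2)=-1$ and $\Delta(K_{1,6})=\frac32$.

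Given $\theta\in2^{-N}\mathbb Z$, we can match its fractional part with at most one path of each length $N+1,\dots,2$. We then match the remaining integer with edges and pairs of $6$-stars. This builds a layered forest with $\Delta=\theta$, in time polynomial in $N$ and $|\theta|$.

\emph{Step 2: testing one correlation.} Let $\mathcal G$ be the class of bipartite graphs of maximum degree at most $4$ in which vertices of degree at least $3$ are pairwise nonadjacent. Fix $G\in\mathcal G$, distinct vertices $u,v$, and integers $y,z,N$ with $|y|\le z$ and $0<z<2^N$. We construct a test for $C_G(u,v)=y/z$.

The \emph{charge} of a rooted tree $\tau$ is $w(\tau)=\sum_{a\in\tau}(-\frac12)^{\mathrm{depth}(a)}$. Form $G'$ by identifying each vertex $a$ of $G$ with the root of a tree $\tau_a$. Every coloring of $G$ has the same number of extensions. Conditioning on it gives
\[
\Delta(G')=\sum_a\Delta(\tau_a)+\sum_{a\ne b}w(\tau_a)w(\tau_b)C_G(a,b).
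\]
Let $\tau_v$ be a single vertex, of charge $1$. For $a\ne u,v$, let $\tau_a$ be a root with two leaves, of charge $0$. Let $\tau_u$ be a path $u=u_0,\dots,u_N$ with $0$, $2$, or $4$ leaves attached to each $u_j$. The vertex $u_j$ and its leaves contribute $1$, $0$, or $-1$ times $(-\frac12)^j$, respectively. So we can arrange that $w(\tau_u)=z/2^N$.

By Step 1, add a forest with $\Delta=-\sum_a\Delta(\tau_a)-2^{1-N}y$. The resulting graph $F$ has polynomial size and satisfies
\[
\Delta(F)=2^{1-N}\big(zC_G(u,v)-y\big).
\]
It is bipartite and layered. In $G'$, give level $1$ to the vertices of degree at least $3$ in $G$, level $2$ to the rest of $G$, level $3$ to $u_1,\dots,u_N$, and level $4$ to the added leaves. So one query to $\mathcal E$ performs the test.

\emph{Step 3: counting.} Let $Z(G)$ be the number of proper $3$-colorings. For $G\in\mathcal G$, let $G_i$ be the spanning subgraph with the first $i$ edges $u_1v_1,\dots,u_iv_i$. Then $Z(G_0)=3^{|G|}$ and
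\[
Z(G_i)=\tfrac23\big(1-C_{G_{i-1}}(u_i,v_i)\big)Z(G_{i-1}).
\]
A nondeterministic machine with oracle $\mathcal E$ can guess these positive integers and verify them by Step 2.

Computing $Z$ on $\mathcal G$ is $\#\mathsf P$-hard, by the stretching argument of \cite{JVW}. Indeed, computing $Z(\Gamma)$ is $\#\mathsf P$-hard for graphs $\Gamma$ of maximum degree at most $4$ \cite{BDGJ}. Replacing each edge by a path with $2l$ edges gives a member of $\mathcal G$ with
\[
\sum_{\chi:V(\Gamma)\to[3]}\ \prod_{ab\in E(\Gamma)}\big(\theta+\one\{\chi(a)=\chi(b)\}\big)
\]
proper colorings, where $\theta=(4^l-1)/3$. The values $l=1,\dots,|E(\Gamma)|+1$ determine this polynomial in $\theta$, and its value at $-1$ is $\pm Z(\Gamma)$.

Thus $\mathsf P^{\#\mathsf P}\subseteq\mathsf{NP}^{\mathcal E}$. By Toda's theorem \cite{Toda}, $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. So if $\mathcal E$ lies in the $j$-th level of $\mathsf{PH}$, the hierarchy collapses to level $j+1$. The same holds for the set of all exceptional motifs, since the other conditions defining $\mathcal E$ can be checked in polynomial time.\hfill$\Box$

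\section{Proof of Theorem \ref{thm:boot}}\label{sec:bootpf}

We use the following results of Janson and Nowicki \cite[Lemmas 4 and 7--9, Theorem 3]{JN}; see also \cite[Section 11.3]{Jan}. They hold for arbitrary independent families of i.i.d.\ vertex variables and i.i.d.\ edge variables.

For a graph $G$ on $[j]$, let $M_G$ consist of the square-integrable functions of the variables on $G$ that are orthogonal to all functions of the variables on a proper subgraph. For a function $\psi$ of the variables on $[j]$, let $\Sigma_n(\psi)$ be $n^{-j/2}$ times its sum over all injections $[j]\to[n]$.
\begin{enumerate}[label=(\roman*)]
\item For connected graphs $G$ and $\psi\in M_G$, the $\Sigma_n(\psi)$ converge jointly to centered Gaussian variables $\zeta(\psi)$, and their covariances converge.
\item If $G$ has components $G_1,\dots,G_l$ and $\psi_i\in M_{G_i}$, then $\Sigma_n(\psi_1\otimes\dots\otimes\psi_l)\dto\wick{\zeta(\psi_1)\cdots\zeta(\psi_l)}$. This holds jointly for finitely many such products, with convergence of covariances.
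\item These products span a dense subspace of $M_G$, and $\E\Sigma_n(\psi)^2\le j!\,\E\psi^2$ for $\psi\in M_G$.
\end{enumerate}

Consider one functional, of principal degree $d$. By \eqref{eq:ghat}, $\E(\hat h_I-h_I)^2=O(1/n)$. For $1\le j<d$, the average of $\hat h_I^2$ over $j$-sets therefore has mean $O(1/n)$. For $j=d$ it converges in probability to $\E h^2>0$, where $h=h_{[d]}$. Hence $\P(\hat d=d)\to1$.

For $\psi$ defined on $[j]$, write $\psi^\xi=\psi\,\xi_1\cdots\xi_j$. Products of multipliers over distinct sets are orthonormal. So replacing $\hat h_I$ by $h_I$ in the order-$d$ bootstrap sum has mean square error $O(1/n)$. Together with \eqref{eq:hoeff}, this gives
\[
n^{d/2}(\hat\theta-\theta(W))=\binom kd\Sigma_n(h)+o_P(1),\qquad\hat\Xi=\binom kd\Sigma_n(h^\xi)+o_P(1).
\]

Let $\xi'$ be an independent set of multipliers, and take $(U_i,\xi_i,\xi_i')$ as the vertex variables. The map $\psi\mapsto\psi^\xi$ is an isometry that respects tensor products and sends $M_G$ into its counterpart in the enlarged model. It also preserves the covariances of the sums $\Sigma_n$, because only pairs of injections with the same range contribute. Sums carrying $\xi$ are uncorrelated with sums carrying $\xi'$.

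By (i), the families $(\zeta(\psi^\xi))$ and $(\zeta(\psi^{\xi'}))$ are independent copies of $(\zeta(\psi))$. Each $h$ is a sum of elements of the spaces $M_G$ with $V(G)=[d]$. By (ii) and (iii), the vector of normalized estimates converges to a vector $\bm\Xi$ whose entries are nonconstant and lie in finite sums of Wiener chaoses. For the same reason, the two bootstrap vectors $(\hat{\bm\Xi},\hat{\bm\Xi}')$ converge to two independent copies of $\bm\Xi$.

We conclude by the standard two-copy argument \cite{BK}. For bounded continuous $\varphi$, the first two moments of $\E[\varphi(\hat{\bm\Xi})\mid G_n]$ tend to $\E\varphi(\bm\Xi)$ and its square. This proves the conditional convergence.

Finally, a nonconstant element of a finite sum of chaoses is unbounded \cite[Chapter 6]{Jan} and has a density \cite{Shi}. Applying the first fact to the entries of $\bm\Xi$ and the second to $\|\bm\Xi\|_2^2$ shows that $\|\bm\Xi\|_2$ has a continuous distribution. For every small $\varepsilon>0$, with probability tending to one, $\hat q_{1-\alpha}$ lies between its $(1-\alpha-\varepsilon)$- and $(1-\alpha+\varepsilon)$-quantiles. The coverage probability therefore tends to $1-\alpha$.\hfill$\Box$

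\end{document}
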